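\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Random coverings and low-dimensional representations]
{Random coverings and low-dimensional representations of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Label the edges of a fixed finite graph of bounded degree and girth $\gamma$ by independent random elements of a finite simple group of Lie type of bounded rank. We prove that, as the group grows, the new eigenvalues of the resulting Galois covering satisfy the Ramanujan bound up to a factor $1+O(\log\gamma/\gamma)$. The same holds for every operator of bounded range with matrix coefficients, and for all low-dimensional representations of the classical groups of large dimension over a fixed field.
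\end{abstract}

\maketitle

\section{Introduction}

Landazuri and Seitz \cite{LS} showed that the least degree $\dd(G)$ of a non-trivial representation of a finite group of Lie type $G$ is large. For the classical groups, the smallest complex characters were found by Tiep and Zalesskii \cite{TZ}. Nguyen \cite{N} carried the classification considerably further for the symplectic and orthogonal groups, and Guralnick, Larsen and Tiep \cite{GLT1,GLT2} organized all low-dimensional characters by their level. A main purpose of such results is to control products and random elements in $G$, as in the proof of Ore's conjecture \cite{LOST} and in the theory of expander graphs.

We are concerned with the second application. Following Sarnak and Xue \cite{SX}, Bourgain and Gamburd \cite{BG} combined the bound on $\dd(G)$ with a product theorem and proved that random Cayley graphs of $SL_2(p)$ have a spectral gap. This was extended to all groups of bounded rank in \cite{BGGT2}. For classical groups of large dimension, Eberhard and Jezernik \cite{EJ} obtained a gap in the low-dimensional permutation representations. These theorems do not give the optimal size of the gap. Experiments \cite{RS} suggest that the Ramanujan bound holds asymptotically. More generally, one expects \emph{strong convergence}: every polynomial in the random elements should have nearly the same norm as in the regular representation of the free group. For random permutations these are theorems of Friedman \cite{F} and of Bordenave and Collins \cite{BC}. For groups of Lie type they are open; see the survey \cite{vH}.

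We prove both statements, to any prescribed accuracy, after the free group is replaced by a subgroup of finite index that does not change as $G$ grows. In the language of graphs, a bouquet of loops is replaced by a fixed base graph of large girth. The degree may be as small as three.

Let $X$ be a finite connected graph with vertex set $V$ and edge set $E$. Throughout, its degrees are at most $\Delta\geq3$ and its girth is at least $\gamma\geq5$. Orient the edges, let $F$ be the free group with basis $E$, and let $\phi:F\to G$ be a uniformly random homomorphism. The labels $\phi(e)$ define the \emph{random $G$-covering} of $X$, with vertex set $V\times G$. Its \emph{new} eigenvalues are those on the functions orthogonal to the functions lifted from $X$. Let $\rho(X)$ be the spectral radius of the universal covering tree, so that $\rho(X)=2\sqrt{\Delta-1}$ if $X$ is $\Delta$-regular. We write a.a.s.\ for ``with probability tending to $1$ as $|G|\to\infty$''.

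\begin{theorem}\label{graphs}
There is an absolute constant $C$ with the following property. Fix $X$ and $r$, and let $G$ run over the finite simple groups of Lie type of rank at most $r$. Then a.a.s.\ every new eigenvalue of the random $G$-covering of $X$ has absolute value at most
$$(r\gamma\log\Delta)^{C/\gamma}\,\rho(X).$$
\end{theorem}

To state the general result, call a non-backtracking walk $p$ in $X$ a \emph{path}, allowing length $0$. It has a length $|p|$, an origin $o(p)$, a terminus $t(p)$ and a reduced word $w_p\in F$. A \emph{path operator of range $k$} is an element
$$b=\sum_{|p|\leq k}b(p)\otimes e_{o(p),t(p)}\otimes w_p\ \in\ M_s(\CC)\otimes M_V(\CC)\otimes\CC F,$$
where $s$ is arbitrary and the $e_{u,v}$ are matrix units. A unitary representation $\sigma$ of $F$, applied to the last factor, gives an operator $\sigma(b)$. For the regular representation $\lambda$, the operator $\lambda(b)$ is a direct sum of copies of the lift of $b$ to the universal covering tree.

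\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Consider one of two situations.
\begin{enumerate}
\item[(i)] $G$ runs over the finite simple groups of Lie type of rank at most $r$, the set $\cX$ consists of all non-trivial irreducible representations of $G$, and $\Theta=r$.
\item[(ii)] $q$ and $L\geq1$ are fixed, $G$ runs over the groups $SL_n(q)$, $SU_n(q)$, $Sp_n(q)$, $\Omega^{\pm}_n(q)$ and, for odd $nq$, $\Omega_n(q)$, the set $\cX$ consists of all non-trivial irreducible representations of degree at most $q^{Ln}$, and $\Theta=Lq$.
\end{enumerate}
Fix $X$, a path operator $b$ of range $k$ with $1\leq k\leq\gamma/5$, and $\eps>0$. Then a.a.s., simultaneously for all $\pi\in\cX$,
$$(1-\eps)\|\lambda(b)\|\leq\|\pi\phi(b)\|\leq(\Theta\gamma\log\Delta)^{Ck/\gamma}\,\|\lambda(b)\|.$$
\end{theorem}

Already $L=3$ covers the range of degrees treated in \cite{N}. Two consequences follow.

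\begin{corollary}\label{strong}
Let $G$ and $\cX$ be as in Theorem \ref{main}. Let $\Gamma$ be a finitely generated free group, $P\in M_s(\CC)\otimes\CC\Gamma$, and $\eps>0$. There is $\gamma$ such that the following holds for every subgroup $\Lambda\leq\Gamma$ of finite index whose Schreier graph has girth at least $\gamma$. For a uniformly random homomorphism $\phi:\Lambda\to G$, a.a.s.
$$\Bigl|\,\|\Ind_\Lambda^\Gamma(\pi\phi)(P)\|-\|P\|_{M_s(C^*_r(\Gamma))}\Bigr|\leq\eps\quad\text{for all }\pi\in\cX.$$
\end{corollary}

\begin{corollary}\label{orbits}
For all $\Delta\geq3$, $r\geq1$ and $\eps>0$ there is $m$ with the following property. Every sufficiently large finite simple group of Lie type of rank at most $r$ acts freely, with $m$ orbits on vertices, on a connected $\Delta$-regular graph whose eigenvalues other than $\Delta$ have absolute value at most $2\sqrt{\Delta-1}+\eps$.
\end{corollary}

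Coverings twisted by a representation were studied by Hall, Puder and Sawin \cite{HPS}. For abelian groups, the base graph of an expanding covering must grow with the group \cite{ACKM}. The absence of nearby short cycles is used to obtain nearly optimal double coverings in \cite{MOP}. Our results have two limitations. For fixed $X$ the error does not tend to zero, so the conjecture for Cayley graphs of a fixed degree is not settled here. In large dimension we treat only a fixed field and low-dimensional representations.

The proof uses no product theorem. A trace estimate in the manner of \cite{SX} shows that a polynomially small proportion of the singular values is too large. A subspace of relative dimension $\delta$ meets a random translate of itself in relative dimension about $\delta^2$, so the label of a single edge can square this proportion. We express this through a chain of ideals in $C^*(F)$. In each irreducible representation of a quotient, an edge either moves us along the chain or splits off freely. Free splitting costs nothing in the norm, and the chain has bounded length.

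The paper is arranged as follows. In \S2 we prove three lemmas on path operators and list the properties of $G$ that we need. The ideals are studied in \S3, and the norm estimate is proved in \S4. Groups of bounded rank are treated in \S5 and classical groups of large dimension in \S6. The corollaries are deduced in \S7.

\section{Preliminaries}

\subsection{Notation}
All representations are unitary. Constants in $O(\cdot)$ may depend on the fixed data, but not on the varying group $G$ or on $\pi\in\cX$. For $S\subseteq E$, let $F_S$ be the subgroup generated by $S$. We regard its full $C^*$-algebra $C^*(F_S)$ as a subalgebra of $C^*(F)$. A path operator is \emph{on $S$} if its paths use only edges of $S$. Its norm $\|\lambda(b)\|$ is the same for the regular representations of $F_S$ and $F$.

For a square matrix $T$, let $\|T\|_2$ be its Hilbert--Schmidt norm and $\delta_\eps(T)$ the proportion of its singular values that exceed $\eps$. We have
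\begin{equation}\label{rank}
\delta_{\eps+\eps'}(T+T')\leq\delta_\eps(T)+\delta_{\eps'}(T'),\qquad
\delta_\eps(UTU')\leq\delta_\eps(T)\quad\text{if }\|U\|,\|U'\|\leq1.
\end{equation}

\subsection{Path operators}
Fix $k$ with $1\leq k\leq\gamma/5$. Path operators have range $k$ unless stated otherwise. Products and adjoints of path operators are path operators, and ranges add under products. Every coefficient satisfies $\|b(p)\|\leq\|\lambda(b)\|$.

\begin{lemma}\label{small}
If $b$ is a path operator on $R$ and $|R|\leq m$, then $\|\sigma(b)\|\leq(m+1)^{5k/\gamma}\|\lambda(b)\|$ for every representation $\sigma$ of $F_R$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\gamma/5k\rfloor\geq\gamma/10k$. The operator $(b^*b)^\ell$ has range less than $\gamma/2$, so at most one of its paths joins two given vertices. Hence every block of the $V\times V$ matrix $\sigma((b^*b)^\ell)$ has norm at most $\|\lambda(b)\|^{2\ell}$. This matrix is a direct sum over the components of the graph $(V,R)$, each of which has at most $m+1$ vertices. Thus $\|\sigma(b)\|^{2\ell}\leq(m+1)\|\lambda(b)\|^{2\ell}$.
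\end{proof}

\begin{lemma}\label{induce}
Let $R\subseteq S$, and let $\sigma_0$ be a representation of $F_R$ such that $\|\sigma_0(b)\|\leq M\|\lambda(b)\|$ for all path operators on $R$. Then $\sigma=\Ind_{F_R}^{F_S}\sigma_0$ satisfies the same inequality for all path operators on $S$.
\end{lemma}

\begin{proof}
The set $U$ of reduced words in $F_S$ that do not end in a letter of $R^{\pm1}$ is a transversal for $F_S/F_R$. Let $b$ be a path operator on $S$. Then $\sigma(b)=\sigma_0(B)$, where $B$ is the following matrix indexed by $V\times U$. Its entry in row $(v',u')$ and column $(v,u)$ is the sum of $b(p)\otimes h$ over the paths $p$ from $v'$ to $v$ for which $h=u'^{-1}w_pu$ lies in $F_R$. Since the regular representation of $F_R$ induces that of $F_S$, we have $\|\lambda(B)\|=\|\lambda(b)\|$.

If there is a path with origin $v$ and word $u$, call its terminus the \emph{type} of $(v,u)$. Give all other indices one fixed vertex as their type. We claim that in each term above, $h$ is the word of a path in $R$ of length at most $k$, from the type of $(v',u')$ to the type of $(v,u)$.

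If $h\neq1$, the product $w_p=u'hu^{-1}$ is reduced as written, and the middle segment of $p$ is the required path. If $h=1$, then $u'=w_pu$. So $u$ is the word of a path from $v$ exactly when $u'$ is the word of a path from $v'$, and the two paths then have the same terminus. Hence the types agree, and the claim is proved.

Let $I\subset V\times U$ be finite, and embed $I$ in $I\times V$ by recording the type. By the claim, the submatrix $B_I$, extended by zeros, is a path operator on $R$ with coefficients of size $s|I|$. Therefore $\|\sigma_0(B_I)\|\leq M\|\lambda(B_I)\|\leq M\|\lambda(b)\|$. Take the supremum over $I$.
\end{proof}

\begin{lemma}\label{delete}
Let $b$ be a path operator on $R\neq\emptyset$. Obtain $b_e$ from $b$ by omitting the paths that use the edge $e$, and obtain $b'$ by multiplying each $b(p)$ by $|p|$. Then
$$b=\frac1{|R|}\Bigl(b'+\sum_{e\in R}b_e\Bigr),\qquad\|\lambda(b_e)\|\leq\|\lambda(b)\|,\qquad\|\lambda(b')\|\leq k^2\|\lambda(b)\|.$$
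\end{lemma}

\begin{proof}
A path $p$ of length less than $\gamma$ uses exactly $|p|$ edges, which gives the identity. The first inequality follows by compressing to $\ell^2(F_{R\setminus\{e\}})$.

For $-1\leq z\leq1$ the function $w\mapsto z^{|w|}$ is positive definite, by \cite[Lemma 1.2]{Ha} and because $(-1)^{|w|}$ is a character. It is therefore a completely contractive multiplier of $C^*_r(F)$. Multiplying each $b(p)$ by $z^{|p|}$ thus gives an operator-valued polynomial of degree at most $k$ that is bounded by $\|\lambda(b)\|$ on $[-1,1]$. Its derivative at $1$ is $\lambda(b')$, and Markov's inequality for polynomials gives the last bound.
\end{proof}

\subsection{Admissible sequences}
Consider a sequence of finite groups $G$, each with a set $\cX$ of irreducible representations and a real number $D\geq1$, where $D\to\infty$. For an integer $K\geq1$, call the sequence \emph{$K$-admissible} if the following conditions hold for every finitely generated free group $F$ with a given basis.

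\begin{enumerate}
\item[(H0)] $\sum_{\pi\in\cX}\dim\pi\leq D^K$.
\item[(H1)] Let $1\neq w\in F$ with $|w|\leq\log D$. With probability $1-O(D^{-2})$, uniformly in $w$, we have $|\tr\pi\phi(w)|\leq D^{-1}\dim\pi$ for all $\pi\in\cX$.
\item[(H2)] Let $F=F'*\langle x\rangle$ and fix $w\in F\setminus F'$. Write $\EE_x$ for the expectation over $\phi(x)$. Then a.a.s.\ the restriction $\phi|_{F'}$ is such that
$$\EE_x\bigl|\tr\bigl(\pi\phi(w)\,\xi\,\pi\phi(w)^{-1}\xi^*\bigr)\bigr|^2\leq D^{-3}$$
for all $\pi\in\cX$ and all matrices $\xi$ with $\tr\xi=0$ and $\|\xi\|_2\leq1$.
\end{enumerate}

The minimal degree enters through a standard quasirandomness estimate; compare \cite{Go}.

\begin{lemma}\label{quasi}
Suppose that $\|\EE_x\psi\phi(w)\|\leq\theta$ for every non-trivial irreducible constituent $\psi$ of $(\pi\otimes\bar\pi)^{\otimes2}$. Then the expectation in {\rm(H2)} is at most $\theta+1/\dd(G)$.
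\end{lemma}

\begin{proof}
Let $G$ act on the traceless matrices by conjugation. There are no non-zero invariants. The function $|\langle g\xi,\xi\rangle|^2$ is the matrix coefficient of $\xi\otimes\bar\xi$, so the non-trivial constituents contribute at most $\theta$. The trivial ones contribute $\langle T\xi,\xi\rangle$, where $T$ is the average over $g\in G$ of the operators $\langle\,\cdot\,,g\xi\rangle g\xi$. Now $T$ is positive, commutes with $G$ and has trace at most $1$. Its eigenspaces have dimension at least $\dd(G)$, so $\|T\|\leq1/\dd(G)$.
\end{proof}

\section{Ideals of small rank}

Fix a $K$-admissible sequence and a number $0<c_0\leq1$, and put
$$c_{i+1}=c_i+\min(c_i,1).$$
For $S\subseteq E$ and $j\geq0$, let $\cI_S(j)$ be the set of $a\in C^*(F_S)$ with the following property. For each $\eps>0$ there are a constant $C\geq1$ and events $\cE$, which are determined by $\phi|_{F_S}$ and hold a.a.s., such that for every $\pi\in\cX$ the random variable $\delta=\delta_\eps(\pi\phi(a))$ satisfies
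\begin{equation}\label{ideal}
\delta\leq CD^{-c_0}\ \text{ on }\cE,\qquad
\PP\bigl(\cE\text{ and }\delta>CD^{-c_i}\bigr)\leq CD^{i-j}\ \text{ for all }i\geq0.
\end{equation}
By \eqref{rank}, $\cI_S(j)$ is a closed two-sided ideal of $C^*(F_S)$. Clearly $\cI_S(j)\subseteq\cI_T(j)$ when $S\subseteq T$.

\begin{lemma}\label{square}
Let $T=S\cup\{e\}$ with $e\notin S$. If $a,a'\in\cI_S(j)$ and $w\in F_T\setminus F_S$, then $awa'\in\cI_T(j+1)$.
\end{lemma}

\begin{proof}
We may assume $\|a\|,\|a'\|\leq1$. Fix $\eps>0$. Let $P$ be the orthogonal projection onto the span of the right singular vectors of $\pi\phi(a)$ and the left singular vectors of $\pi\phi(a')$ whose singular values exceed $\eps$. Then $P$ is determined by $\phi|_{F_S}$, and $\delta=\tr P/\dim\pi$ satisfies \eqref{ideal} for some $C$ and $\cE$. Shrink $\cE$ so that the conclusion of (H2) holds on it, with $F'=F_S$ and $x=e$.

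Put $U=\pi\phi(w)$ and $f=\|PUP\|_2^2/\tr P\in[0,1]$, with $f=0$ if $P=0$. The matrix $\pi\phi(awa')$ is within $2\eps$ of $\pi\phi(a)PUP\pi\phi(a')$. Hence
\begin{equation}\label{product}
\delta':=\delta_{3\eps}(\pi\phi(awa'))\leq\delta_\eps(PUP)\leq\eps^{-2}\delta f.
\end{equation}
In particular $\delta'=O(D^{-c_0})$ on $\cE$.

If $P\neq0$, the matrix $\xi=(P-\delta I)/\sqrt{\tr P}$ is traceless, has $\|\xi\|_2\leq1$, and satisfies $\tr(U\xi U^{-1}\xi^*)=f-\delta$. By (H2) and Chebyshev's inequality,
$$\PP\bigl(f>\delta+D^{-1}\bigm|\phi|_{F_S}\bigr)\leq D^{-1}\quad\text{on }\cE.$$
Let $i\geq1$, and remove from $\cE$ the two events
$$\{\delta>CD^{-c_{i-1}}\}\qquad\text{and}\qquad\{\delta>CD^{-c_i},\ f>\delta+D^{-1}\}.$$
Each meets $\cE$ in probability at most $CD^{i-j-1}$. On what remains, either $\delta\leq CD^{-c_i}$, or
$$\delta f\leq CD^{-c_{i-1}}\bigl(CD^{-c_{i-1}}+D^{-1}\bigr)\leq2C^2D^{-c_i}.$$
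In both cases \eqref{product} gives $\delta'\leq2\eps^{-2}C^2D^{-c_i}$. So $\delta'$ satisfies \eqref{ideal} with $j+1$ in place of $j$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $\sigma$ be an irreducible representation of $F_S$ that vanishes on $\cI_S(j+1)$. Then $\sigma\cong\Ind_{F_R}^{F_S}\sigma_0$ for some $R\subseteq S$, where $\sigma_0$ vanishes on $\cI_R(j+1)$ and on $\cI_{R\setminus\{e\}}(j)$ for every $e\in R$.
\end{proposition}

\begin{proof}
We use induction on $|S|$. If $\sigma$ vanishes on $\cI_{S\setminus\{e\}}(j)$ for all $e\in S$, take $R=S$. Otherwise choose $S'=S\setminus\{e\}$ such that $\sigma(\cI_{S'}(j))\neq0$. Let $\cH$ be the space of $\sigma$, and let $\cH_1\neq0$ be the closed span of $\sigma(\cI_{S'}(j))\cH$. It affords a representation $\sigma_1$ of $F_{S'}$.

Closed ideals are self-adjoint. So for $a,a'\in\cI_{S'}(j)$, $w\in F_S\setminus F_{S'}$ and $v,v'\in\cH$, Lemma \ref{square} gives
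$$\langle\sigma(w)\sigma(a')v',\sigma(a)v\rangle=\langle\sigma(a^*wa')v',v\rangle=0.$$
Thus the subspaces $\sigma(w)\cH_1$, for $w\in F_S/F_{S'}$, are pairwise orthogonal. Their sum is $\cH$, as $\sigma$ is irreducible. This means that $\sigma$ is induced from $\sigma_1$. In particular $\sigma_1$ is irreducible, and it vanishes on $\cI_{S'}(j+1)\subseteq\cI_S(j+1)$. Apply the induction hypothesis to $\sigma_1$ and induce in stages.
\end{proof}

\begin{lemma}\label{top}
Let $J=\lceil\log_2(1/c_0)\rceil+2K+1$. If $a\in\cI_E(J)$ and $\eps>0$, then a.a.s.\ $\|\pi\phi(a)\|\leq\eps$ for all $\pi\in\cX$.
\end{lemma}

\begin{proof}
For $i=J-K-1$ we have $c_i\geq K+1$. If $\|\pi\phi(a)\|>\eps$, then by (H0) we have $\delta\geq D^{-K}>CD^{-c_i}$ once $D$ is large. By \eqref{ideal}, this occurs together with $\cE$ with probability at most $CD^{-K-1}$. Sum over the at most $D^K$ members of $\cX$.
\end{proof}

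\section{The norm estimate}

\begin{proposition}\label{criterion}
For every $K$-admissible sequence, the conclusion of Theorem \ref{main} holds with $\Theta=K$.
\end{proposition}

\begin{proof}
By (H1), the normalized trace of each fixed power of $\pi\phi(b^*b)$ converges in probability, uniformly in $\pi$, to the corresponding trace in the regular representation. That trace is faithful, and the lower bound follows.

For the upper bound, take $c_0=1/(\gamma\log(\Delta+1))$ in \S3. For a path operator $b$ on $S$, let $\|b\|_{S,j}$ be its norm as a matrix over $C^*(F_S)/\cI_S(j)$. Define
$$M_j=\sup\frac{\|b\|_{S,j}}{\|\lambda(b)\|},$$
over all $S\subseteq E$ and all non-zero path operators on $S$, with coefficients of any size. This is finite, being at most the number of paths of length at most $k$.

\medskip
$1)$ We show that $M_0\leq e^{k/\gamma}$. Let $b$ be a path operator on $S$ with $\|\lambda(b)\|=1$. At most $Q=(\Delta+1)^k$ paths of length at most $k$ start at any vertex. Put $\ell=\lfloor\log D/(2\log Q)\rfloor$. On expanding $(b^*b)^\ell$ we get, for each origin, at most $Q^{2\ell}\leq D$ terms. Each has a coefficient of norm at most $1$ and a word of length at most $2k\ell\leq\log D$.

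By (H1), a.a.s.\ every non-trivial word $w$ among these satisfies $|\tr\pi\phi(w)|\leq D^{-1}\dim\pi$ for all $\pi\in\cX$. This event is determined by $\phi|_{F_S}$. The terms with trivial word add up to the normalized trace of $\lambda((b^*b)^\ell)$, which is at most $1$. So on this event the normalized trace of $\pi\phi((b^*b)^\ell)$ is at most $2$. The proportion of singular values of $\pi\phi(b)$ exceeding $e^{k/\gamma}$ is therefore at most
$$2e^{-2k\ell/\gamma}=O(D^{-c_0}).$$
Let $y$ be the positive part of $|b|-e^{k/\gamma}$, a matrix over $C^*(F_S)$. Then $\pi\phi(y)$ has rank $O(D^{-c_0}\dim\pi)$, and so does each of its blocks. Hence the entries of $y$ lie in $\cI_S(0)$, and $\|b\|_{S,0}\leq e^{k/\gamma}$.

\medskip
$2)$ We show that for every $m>k^2$,
\begin{equation}\label{recursion}
M_{j+1}\leq\max\Bigl\{(m+1)^{5k/\gamma},\ M_j+\frac{k^2}mM_{j+1}\Bigr\}.
\end{equation}
The norm $\|b\|_{S,j+1}$ is the supremum of $\|\sigma(b)\|$ over the irreducible representations $\sigma$ that vanish on $\cI_S(j+1)$. Write $\sigma=\Ind_{F_R}^{F_S}\sigma_0$ as in Proposition \ref{dichotomy}. By Lemma \ref{induce}, it suffices to bound $\|\sigma_0(b)\|$ for all path operators $b$ on $R$ with $\|\lambda(b)\|=1$.

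If $|R|\leq m$, use Lemma \ref{small}. Suppose $|R|>m$. Since $\sigma_0$ vanishes on each $\cI_{R\setminus\{e\}}(j)$ and on $\cI_R(j+1)$, Lemma \ref{delete} gives $\|\sigma_0(b_e)\|\leq M_j$ and $\|\sigma_0(b')\|\leq k^2M_{j+1}$. The identity in that lemma now yields \eqref{recursion}.

\medskip
$3)$ Take $J$ as in Lemma \ref{top} and $m=2k\gamma J$. Parts $1)$ and $2)$ give
$$M_J\leq(m+1)^{5k/\gamma}(1-k^2/m)^{-J}\leq(m+1)^{5k/\gamma}e^{k/\gamma}<(K\gamma\log\Delta)^{Ck/\gamma}$$
for an absolute constant $C$. For the given operator $b$, the positive part of $|b|-M_J\|\lambda(b)\|$ has all its entries in $\cI_E(J)$. By Lemma \ref{top}, for each $\eps'>0$, a.a.s.\ its image under $\pi\phi$ has norm at most $\eps'$ for all $\pi\in\cX$. Thus $\|\pi\phi(b)\|\leq M_J\|\lambda(b)\|+\eps'$, which proves the upper bound.
\end{proof}

\section{Groups of bounded rank}

We may fix the root system. Let $\cG$ be the adjoint simple algebraic group containing $G$, let $d=\dim\cG$, and normalize the field parameter $q$ so that $|G|$ has the order of magnitude $q^d$. Let $\cX$ consist of all non-trivial irreducible representations. We use the following results.

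\begin{enumerate}
\item[(a)] $\dd(G)\geq(q-1)/2$ for large $q$ \cite{LS}.
\item[(b)] There is an absolute $c>0$ such that
$$|\chi(g)|\leq\chi(1)^{1-c\log|g^G|/\log|G|}$$
for every irreducible character $\chi$ and every element $g$ of a finite quasisimple group of Lie type \cite[Theorem A]{LT}.
\item[(c)] For $1\neq w\in F$ we have $\PP(\phi(w)=1)\leq C_1|w|^{C_1}/q$, where $C_1$ depends only on the root system and the rank of $F$ \cite[\S4.4]{GHSSV}.
\item[(d)] If $Z$ varies in a constructible family of subvarieties of $\cG^m$, in any characteristic, then $|Z\cap G^m|=O(q^{\dim Z})$ \cite[\S\S3--4]{LP}.
\item[(e)] Over a sufficiently large algebraically closed field, $\cG$ contains a non-abelian free subgroup in which any two non-commuting elements generate a Zariski dense subgroup \cite{BGGT1,BGL}. Such a subgroup is called \emph{strongly dense}.
\end{enumerate}

\begin{lemma}\label{mixA}
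Let $F=F'*\langle x\rangle$ and $w\in F\setminus F'$. Then a.a.s.\ $\|\EE_x\psi\phi(w)\|=O(q^{-1/(4d)})$ for all non-trivial irreducible representations $\psi$ of $G$.
\end{lemma}

The point is that the exponent does not depend on $w$.

\begin{proof}
Write $w=w(h,x)$, where $h$ is a basis of $F'$, of size $t$. Consider
$$W(h,y)=\prod_{i=1}^dw(h,y_{2i-1})^{-1}w(h,y_{2i})$$
and the morphism $\Phi:\cG^t\times\cG^{2d}\to\cG^t\times\cG$ given by $\Phi(h,y)=(h,W(h,y))$.

By (e), we can choose $h,y_1,\dots,y_4$ to be free generators of a strongly dense subgroup. Let $Y$ be the closure of the set of all $w(h,y)^{-1}w(h,y')$ with $y,y'\in\cG$. It is irreducible and symmetric, and it contains $1$. The closures of its powers increase in dimension until they become a subgroup, so $\overline{Y^d}$ is a subgroup. It contains $w(h,y_1)^{-1}w(h,y_2)$ and $w(h,y_3)^{-1}w(h,y_4)$. These non-trivial words involve different sets of letters, so they do not commute. Hence $\overline{Y^d}=\cG$, and $W(h,\cdot)$ is dominant.

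It follows that the fibre of $\Phi$ has local dimension $2d^2-d$ at some point. By semicontinuity, the points at which this dimension is larger form a proper closed subset $Z$. As $\Phi$ is defined over $\mathbb Z$, we may apply (d) to $Z$ and to the parts of the fibres outside $Z$. Thus a random point of $G^{t+2d}$ lies in $Z$ with probability $O(1/q)$. Moreover, each fibre has $O(q^{2d^2-d})$ points of $G^{t+2d}$ outside $Z$.

By Markov's inequality, a.a.s.\ $h\in G^t$ is such that the law $\nu$ of $W(h,y)$ is a sum $\nu_1+\nu_2$ of non-negative functions, where $\nu_1=O(1/|G|)$ pointwise and $\nu_2$ has mass at most $q^{-1/2}$. Plancherel's formula and (a) give
$$\|\psi(\nu_1)\|^2\leq\frac{|G|}{\dim\psi}\sum_g\nu_1(g)^2=O(1/q).$$
Hence $\|\psi(\nu)\|=O(q^{-1/2})$. Finally $\psi(\nu)=(T^*T)^d$, where $T=\EE_x\psi\phi(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)} and Theorem \ref{graphs}]
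Put $D=q^{\kappa/d}$, where $\kappa>0$ is a small absolute constant. A non-trivial conjugacy class has more than $\dd(G)$ elements. So (a) and (b) give $|\chi(g)|\leq\chi(1)/D$ for all $g\neq1$ and $\chi\neq1$, once $q$ is large. Together with (c), this proves (H1). Lemmas \ref{mixA} and \ref{quasi} give (H2).

The sum of all degrees is at most $|G|$, so (H0) holds with $K$ at most an absolute multiple of $d^2$, and hence of $r^4$. Now apply Proposition \ref{criterion}. Theorem \ref{graphs} is the case in which $b$ is the adjacency operator, since the new eigenvalues are the eigenvalues of the matrices $\pi\phi(b)$ with $\pi\in\cX$.
\end{proof}

\section{Classical groups of large dimension}

Let $G$ and $\cX$ be as in Theorem \ref{main}(ii). Let $A=\FF^n$ be the natural module, where $\FF=\FF_{q^2}$ in the unitary case and $\FF=\FF_q$ otherwise. Let $B$ be the invariant bilinear or Hermitian form, with $B=0$ for $SL_n(q)$. The \emph{support} $\supp g$ is the least rank of $g-\mu$ for $\mu\in\overline\FF$. We use the following results, in which $c$ and $C_2$ are positive absolute constants and $n$ is large.

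\begin{enumerate}
\item[(f)] $\dd(G)\geq q^{n/3}$ \cite{LS}, and $|\chi(g)|\leq\chi(1)^{1-c\supp(g)/n}$ for every irreducible character $\chi$ \cite[Theorem A and \S\S5--6]{LT}.
\item[(g)] If $1\neq w\in F$ and $|w|\leq cn$, then $\PP(\supp\phi(w)\leq n/2)\leq q^{-cn^2/|w|}$ \cite[Theorem 4.2]{EJ}.
\item[(h)] Every $\pi\in\cX$ has level at most $C_2L$, by the degree bounds in \cite[\S1]{GLT1} and \cite[Theorem 1.5]{GLT2}. That is, $\pi$ occurs in a tensor product of at most $C_2L$ factors, each of which is the permutation representation $\CC[A]$ or a reducible Weil representation.
\end{enumerate}

If $\theta$ is the character of one of the factors in (h), then $|\theta|^2$ is the permutation character of $A$ or of $A^2$; see \cite{GLT1} and \cite[\S3]{GLT2}. Hence every constituent of $(\pi\otimes\bar\pi)^{\otimes2}$ occurs in $\CC[\Omega]$, for an orbit $\Omega$ of linearly independent $t$-tuples of vectors with $t$ bounded. There are boundedly many such orbits.

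\begin{lemma}\label{mixB}
Let $F=F'*\langle x\rangle$ and $w\in F\setminus F'$, and let $\Omega$ be as above. Then a.a.s.\ the operator $T$ defined by $(Tf)(z)=\EE_xf(\phi(w)z)$ has norm $O(q^{-n/8})$ on the functions on $\Omega$ with mean zero.
\end{lemma}

\begin{proof}
We reveal a trajectory step by step, as in \cite[\S3]{EJ}, and omit $\phi$ from the notation. Factors from $F'$ at the two ends do not change the norm. So we may write
$$w=x^{\epsilon_s}h_{s-1}\cdots h_1x^{\epsilon_1}h_0,\qquad h_0=1,\quad h_i\in F',\quad\epsilon_i=\pm1,$$
where $h_i\neq1$ whenever $\epsilon_{i+1}=-\epsilon_i$. By (g), a.a.s.\ all these non-trivial $h_i$ have support at least $n/2$. Fix such values.

\medskip
$1)$ Given $z_0\in\Omega$, put $z_i=x^{\epsilon_i}h_{i-1}z_{i-1}$. At step $i$, the element $x$ maps one of the tuples $h_{i-1}z_{i-1}$, $z_i$ to the other. We place the former on the \emph{source side} and its image on the \emph{target side}. The tuples $z_i$ and $h_iz_i$ lie on the same side only if $\epsilon_{i+1}=-\epsilon_i$. This has the following consequence.

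\begin{enumerate}
\item[$(*)$] A linear combination of the vectors on one side has rank at least $n/2$ as a linear function of each $z_i\in A^t$ that it involves.
\end{enumerate}

Indeed, the part depending on $z_i$ is $h_iu+u'$, where $u$ and $u'$ are linear combinations of the entries of $z_i$. Its rank is $n$ unless $u$ and $u'$ are non-zero and proportional. In that case it is the rank of some $h_i-\mu$ with $h_i\neq1$.

Before step $i$, we know that $x^{\epsilon_i}\alpha=\beta$, where $\alpha$ and $\beta$ list the $t(i-1)$ vectors on each of the two sides. Call the step \emph{free} if $(\alpha,h_{i-1}z_{i-1})$ is linearly independent. By Witt's lemma, $z_i$ is then uniform among the $z\in\Omega$ that are independent modulo $\beta$ and satisfy
\begin{equation}\label{gram}
B(z,\beta)=B(h_{i-1}z_{i-1},\alpha).
\end{equation}
Counting one vector at a time \cite[Lemmas 2.1 and 2.2]{EJ}, we find that $\Omega$ has density bounded below in $A^t$. We also find that the number of these $z$ is
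\begin{equation}\label{count}
|\Omega|\,|\FF|^{-t^2(i-1)}\bigl(1+O(q^{-n/2})\bigr),
\end{equation}
where the middle factor is omitted if $B=0$.

So after a free step, $z_i$ takes each value with conditional probability $O(|A|^{-t})$. By $(*)$, the next step is then free with probability $1-O(q^{-n/2})$, since there are only boundedly many linear combinations to consider. The first step is free. Thus, outside an event of probability $O(q^{-n/2})$, all steps are free and $z_s$ has point masses $O(|A|^{-t})$. The same applies to $w^{-1}$.

\medskip
$2)$ Fix $z\in\Omega$ and $f:\Omega\to\CC$ with $|f|\leq1$. Then $(T^*Tf)(z)=\EE f(z_s)$, where now $z_0$ is the image of $z$ under an independent copy of $w^{-1}$. By $1)$, after we discard an event of probability $O(q^{-n/2})$, all steps are free and $(z_0,\dots,z_{s-1})$ has point masses $O(|A|^{-ts})$. Let $\beta$ refer to step $s$. By $(*)$, every non-trivial linear combination of its entries has point masses $O(q^{-n/2})$.

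If $B=0$, then $\EE f(z_s)$ is within $O(q^{-n/2})$ of the mean of $f$. Otherwise extend $f$ by zero to $A^t$, identify $A^t$ with its dual group by means of $B$, and normalize the Fourier transform so that $\sum|\hat f|^2\leq1$. Expand the condition \eqref{gram} in additive characters and use \eqref{count}. The conditional expectation of $f(z_s)$ then differs from the mean of $f$ by
$$O\Bigl(q^{-n/2}+\sum_{N\neq0}|\hat f(N\beta)|\Bigr),$$
where $N$ runs over the $t\times t(s-1)$ matrices over $\FF$. For $N\neq0$ the tuple $N\beta$ has point masses $O(q^{-n/2})$, so $\EE|\hat f(N\beta)|^2=O(q^{-n/2})$.

Hence $T^*Tf$ is uniformly within $O(q^{-n/4})$ of the mean of $f$. Applying this to an eigenfunction of $T^*T$ with mean zero completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Put $D=e^{\kappa n}$, where $\kappa>0$ is a small absolute constant. Facts (f) and (g) give (H1). Lemmas \ref{mixB} and \ref{quasi} give (H2). By (h), condition (H0) holds with $K$ at most an absolute multiple of $L\log q$. Apply Proposition \ref{criterion}.
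\end{proof}

\section{Strong convergence and nearly Ramanujan graphs}

\begin{proof}[Proof of Corollary \ref{strong}]
Let $X$ be the Schreier graph on $V=\Lambda\backslash\Gamma$. For $v\in V$ and $u\in\Gamma$, let $p(v,u)$ be the path from $v$ that reads the reduced word $u$. The map
$$u\mapsto\sum_{v\in V}e_{v,vu}\otimes w_{p(v,u)}$$
is a homomorphism. It sends $P$ to a path operator $b$ whose range depends only on $P$.

The group $\Lambda$ is the fundamental group of $X$, which is a free factor of $F$. So a uniformly random homomorphism on $F$ restricts to a uniformly random one on $\Lambda$. For any representation $\sigma$ of $F$, the displayed map followed by $\sigma$ is $\Ind_\Lambda^\Gamma(\sigma|_\Lambda)$. Hence $\pi\phi(b)=\Ind_\Lambda^\Gamma(\pi\phi)(P)$, and $\|\lambda(b)\|$ is the reduced norm of $P$. The factor in Theorem \ref{main} tends to $1$ as $\gamma\to\infty$, and the result follows.
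\end{proof}

\begin{proof}[Proof of Corollary \ref{orbits}]
We may assume that $2\sqrt{\Delta-1}+\eps<\Delta$. Choose $\gamma$ so that the bound of Theorem \ref{graphs} is at most $2\sqrt{\Delta-1}+\eps$ for $\Delta$-regular graphs. A large random $\Delta$-regular graph has girth at least $\gamma$ with probability bounded away from $0$ \cite{Bo}. Its non-trivial eigenvalues satisfy the required bound with probability tending to $1$ \cite{F}. Fix a graph $X$ with both properties, and let $m=|V|$.

By Theorem \ref{graphs}, for every large $G$ some $G$-covering of $X$ satisfies the bound on all its new eigenvalues. The eigenvalue $\Delta$ is then simple, so the covering is connected. The group $G$ acts freely on it with $m$ orbits on vertices.
\end{proof}

\begin{thebibliography}{GHSSV}

\bibitem[ACKM]{ACKM} N. Agarwal, K. Chandrasekaran, A. Kolla and V. Madan, On the expansion of group-based lifts, \emph{SIAM J. Discrete Math.} 33 (2019).

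\bibitem[Bo]{Bo} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980).

\bibitem[BC]{BC} C. Bordenave and B. Collins, Eigenvalues of random lifts and polynomials of random permutation matrices, \emph{Ann. of Math.} 190 (2019).

\bibitem[BG]{BG} J. Bourgain and A. Gamburd, Uniform expansion bounds for Cayley graphs of $SL_2(\FF_p)$, \emph{Ann. of Math.} 167 (2008).

\bibitem[BGGT1]{BGGT1} E. Breuillard, B. Green, R. Guralnick and T. Tao, Strongly dense free subgroups of semisimple algebraic groups, \emph{Israel J. Math.} 192 (2012).

\bibitem[BGGT2]{BGGT2} E. Breuillard, B. Green, R. Guralnick and T. Tao, Expansion in finite simple groups of Lie type, \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem[BGL]{BGL} E. Breuillard, R. Guralnick and M. Larsen, Strongly dense free subgroups of semisimple algebraic groups II, arXiv:2212.08114.

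\bibitem[EJ]{EJ} S. Eberhard and U. Jezernik, Babai's conjecture for high-rank classical groups with random generators, \emph{Invent. Math.} 227 (2022); arXiv:2005.09990.

\bibitem[F]{F} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008).

\bibitem[GHSSV]{GHSSV} A. Gamburd, S. Hoory, M. Shahshahani, A. Shalev and B. Vir\'ag, On the girth of random Cayley graphs, \emph{Random Structures Algorithms} 35 (2009); arXiv:0707.1833.

\bibitem[Go]{Go} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008).

\bibitem[GLT1]{GLT1} R. M. Guralnick, M. Larsen and P. H. Tiep, Character levels and character bounds, \emph{Forum Math. Pi} 8 (2020); arXiv:1708.03844.

\bibitem[GLT2]{GLT2} R. M. Guralnick, M. Larsen and P. H. Tiep, Character levels and character bounds. II, arXiv:1904.08070.

\bibitem[Ha]{Ha} U. Haagerup, An example of a non nuclear $C^*$-algebra, which has the metric approximation property, \emph{Invent. Math.} 50 (1979).

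\bibitem[HPS]{HPS} C. Hall, D. Puder and W. F. Sawin, Ramanujan coverings of graphs, \emph{Adv. Math.} 323 (2018).

\bibitem[vH]{vH} R. van Handel, The strong convergence phenomenon, arXiv:2507.00346.

\bibitem[LS]{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974).

\bibitem[LP]{LP} M. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} 24 (2011).

\bibitem[LT]{LT} M. Larsen and P. H. Tiep, Uniform character bounds for finite classical groups, \emph{Ann. of Math.} 200 (2024); arXiv:2403.09046.

\bibitem[LOST]{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, The Ore conjecture, \emph{J. Eur. Math. Soc.} 12 (2010).

\bibitem[MOP]{MOP} S. Mohanty, R. O'Donnell and P. Paredes, Explicit near-Ramanujan graphs of every degree, \emph{Proc. 52nd ACM Symposium on Theory of Computing} (2020).

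\bibitem[N]{N} H. N. Nguyen, Low-dimensional complex characters of the symplectic and orthogonal groups, arXiv:0910.4885.

\bibitem[RS]{RS} I. Rivin and N. T. Sardari, Quantum chaos on random Cayley graphs of $SL_2[\mathbb Z/p\mathbb Z]$, arXiv:1705.02993.

\bibitem[SX]{SX} P. Sarnak and X. Xue, Bounds for multiplicities of automorphic representations, \emph{Duke Math. J.} 64 (1991).

\bibitem[TZ]{TZ} P. H. Tiep and A. E. Zalesskii, Minimal characters of the finite classical groups, \emph{Comm. Algebra} 24 (1996).

\end{thebibliography}

\end{document}
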